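# Bootstrap percolation on Galton–Watson trees via one order statistic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bollobás, Gunderson, Holmgren, Janson and Przykucki determined, up to a factor of order $b$, the smallest critical probability for $r$-neighbour bootstrap percolation on a Galton–Watson tree with mean offspring $b$. We give a short, self-contained proof of their theorem by comparing an order statistic with a uniform random variable. The proof shows that for all $b\ge r\ge2$ the answer lies between $e^{-b/(r-1)}$ and $e^2e^{-b/(r-1)}$. This removes the factor $b$, as they conjectured.

## 1. Introduction

Fix an integer $r\ge2$ and a locally finite rooted tree $T$. In *$r$-neighbour bootstrap percolation* [3], each vertex is infected at time $0$ with probability $p$, independently of the others. At each later step, every healthy vertex with at least $r$ infected neighbours becomes infected, and infected vertices stay infected. The tree *percolates* if every vertex is eventually infected. Put
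$$p_c(T)=\inf\{p:\mathbb P_p(T\text{ percolates})>0\}.$$

Let $T_\xi$ be the Galton–Watson tree with offspring variable $\xi$, which always takes values in $\{1,2,\dots\}$. Then $p_c(T_\xi)$ is almost surely constant (this is reproved below), and we define
$$f_r^{GW}(b)=\inf\{p_c(T_\xi):\mathbb E\xi=b\}.$$

### Previous results

Balogh, Peres and Pete [1] showed that infinite trees with branching number less than $r$ have $p_c=1$. They asked whether an upper bound on the branching number of a bounded-degree tree always gives a positive lower bound on $p_c$.

Bollobás, Gunderson, Holmgren, Janson and Przykucki showed that the answer is no in general [2, Theorem 1.1], but yes for Galton–Watson trees, whose branching number is $\mathbb E\xi$. Their main theorem [2, Theorem 1.2] states that $f_r^{GW}(b)=1$ for $1\le b<r$, and that
$$\frac{c_r}{b}\,e^{-b/(r-1)}\le f_r^{GW}(b)\le C_r\,e^{-b/(r-1)}\qquad(b\ge r)$$
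for some constants $c_r,C_r>0$. Their proof gives $C_r=2er(r-1)$ for large $b$. They conjectured that the factor $1/b$ can be removed [2, Conjecture 4.1].

Gunderson and Przykucki [4] later proved the other conjecture of [2], which concerns higher moments of $\xi$, and Shapira [5] studied the process near criticality. I know of no other proof of the theorem above, and of no earlier proof of Conjecture 4.1.

### What is new

We give a simpler proof of the following stronger statement.

**Theorem 1.** *Let $r\ge2$. If $1\le b<r$, then $f_r^{GW}(b)=1$. For every real $b\ge r$,*
$$e^{-b/(r-1)}\le f_r^{GW}(b)\le e^{-(b-r)/(r-1)}.$$

The ratio of the two bounds is $e^{r/(r-1)}\le e^2$. Thus Theorem 1 contains both Theorem 1.2 and Conjecture 4.1 of [2], with constants independent of $r$.

The new idea is to read the usual fixed-point criterion as a comparison of two random variables. One is the $r$-th smallest of $\xi$ uniform points in $[0,1]$, and the other is a uniform point $V_p$ in $[p,1]$. The lower bound follows by comparing their mean reciprocals. The upper bound follows by taking $\xi=\lceil (r-1)/V_p\rceil$.

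This replaces the polynomial recursions, the comparison with the $r$-ary tree and the harmonic-number estimates used for the lower bound in [2]. For the upper bound, it removes the induction on $r$, the redistribution of mass onto two atoms, and the separate treatment of small $b$.

Section 2 proves the fixed-point criterion, and Section 3 proves Theorem 1. No result of [2] is assumed. Section 4, which is not needed for Theorem 1, adds a short proof of [2, Theorem 1.1].

## 2. The fixed-point criterion

The criterion is known [1, 2, 3], and we include a direct proof. For $0<p<1$, let
$$\varphi(y)=p+(1-p)\,\mathbb P(\operatorname{Bin}(\xi,y)\ge r).$$
This is a continuous nondecreasing map of $[0,1]$ to itself. Consider the condition
$$\varphi(y)>y\quad\text{for all }y\in[0,1).\tag{1}$$
In the next lemma, probabilities are over both the tree and the initial infection.

**Lemma 2.** *The probability that $T_\xi$ percolates is $1$ if (1) holds, and $0$ otherwise.*

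*Proof.* Consider the *oriented* process, with the same initial infection, in which a healthy vertex needs $r$ infected *children* to become infected. Let $y_n$ be the probability that this process infects the root by time $n$. Then $y_0=\varphi(0)$ and $y_{n+1}=\varphi(y_n)$, so $y_n$ increases to the least fixed point $y_*$ of $\varphi$. Since $\varphi(0)>0$, condition (1) says exactly that $y_*=1$. In that case the oriented process almost surely infects every vertex, and hence so does the original process.

Now suppose $y_*<1$. Any vertex infected strictly before its parent in the original process is also infected in the oriented process. This follows by induction on its infection time: unless it is initially infected, it has $r$ neighbours infected strictly before it, and these must be children.

Call a vertex *blocked* if it is initially healthy and the oriented process never infects any of its children. A blocked vertex is never infected in the original process. Otherwise, since $r\ge2$, one of its children would be infected strictly before it, contradicting the previous paragraph.

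It remains to show that the probability $\pi$ of having no blocked vertex is $0$. The root is blocked with probability $(1-p)\,\mathbb E[(1-y_*)^\xi]>0$, so $\pi<1$. Whether a vertex is blocked depends only on the subtree rooted at it, so $\pi\le\mathbb E[\pi^\xi]$. As $\xi\ge1$, this forces $\pi=0$ unless $\xi\equiv1$. If $\xi\equiv1$, the tree is a ray. It then almost surely has two consecutive initially healthy vertices, the first of which is blocked. ∎

Both (1) and the probability of percolation are monotone in $p$. Applying Lemma 2 and Fubini's theorem to each rational $p$ therefore gives, almost surely,
$$p_c(T_\xi)=\inf\{p\in(0,1):\text{(1) holds}\},\tag{2}$$
where $\inf\emptyset=1$.

## 3. Proof of Theorem 1

If $\mathbb P(\xi<r)>0$, then $\varphi(1)<1$ for every $p<1$. By continuity (1) fails, so $p_c(T_\xi)=1$. This settles the case $b<r$, and we may assume from now on that $\xi\ge r$.

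Let $U_k$ be the $r$-th smallest of $k\ge r$ independent uniform points in $[0,1]$. It has the beta density
$$\rho_k(y)=\frac{k!}{(r-1)!\,(k-r)!}\,y^{r-1}(1-y)^{k-r}.$$
Take the points independent of $\xi$. Then $\mathbb P(U_\xi\le y)=\mathbb P(\operatorname{Bin}(\xi,y)\ge r)$, so (1) is equivalent to
$$\mathbb P(U_\xi>y)<\frac{1-y}{1-p}\quad\text{for all }y\in[0,1).\tag{3}$$

Let $V_p$ be uniform on $[p,1]$. Then $\mathbb E[1/V_p]=\log(1/p)/(1-p)$. Since $0\le p\log(1/p)\le1-p$, we have
$$\log\frac1p\le\mathbb E\frac1{V_p}\le1+\log\frac1p.\tag{4}$$

### Lower bound

The beta integral gives
$$\mathbb E\frac1{U_k}=\frac{k!}{(r-1)!\,(k-r)!}\cdot\frac{(r-2)!\,(k-r)!}{(k-1)!}=\frac{k}{r-1}.\tag{5}$$
Suppose that $\mathbb E\xi=b$ and that (3) holds. Then $\mathbb P(U_\xi>y)\le\mathbb P(V_p>y)$ for every $y$, so $U_\xi$ is stochastically smaller than $V_p$. Hence
$$\frac b{r-1}=\mathbb E\frac1{U_\xi}\ge\mathbb E\frac1{V_p}\ge\log\frac1p.$$
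By (2), $p_c(T_\xi)\ge e^{-b/(r-1)}$.

### Upper bound

For $p\in(0,1)$, take
$$\xi=\left\lceil\frac{r-1}{V_p}\right\rceil.$$
Then $\xi\ge r$ almost surely. For $k\ge r$, we have $\xi=k$ exactly when $V_p$ lies in $[\frac{r-1}k,\frac{r-1}{k-1})$, an interval of length $\frac{r-1}{k(k-1)}$. So the density of $U_\xi$ at $y\in(0,1)$ is at most
$$\frac1{1-p}\sum_{k\ge r}\frac{r-1}{k(k-1)}\,\rho_k(y)
=\frac{y^{r-1}}{1-p}\sum_{k\ge r}\binom{k-2}{r-2}(1-y)^{k-r}
=\frac1{1-p},\tag{6}$$
by the negative binomial series. Thus $\mathbb P(U_\xi>y)\le(1-y)/(1-p)$, and (3) holds with $p$ replaced by any $p'\in(p,1)$. By (2), $p_c(T_\xi)\le p$.

The mean
$$\mathbb E\xi=\frac1{1-p}\int_p^1\left\lceil\frac{r-1}v\right\rceil dv$$
is continuous in $p$, equals $r$ at $p=1-1/r$, and tends to infinity as $p\to0$. Given $b\ge r$, we can therefore choose $p$ so that $\mathbb E\xi=b$. By (4),
$$b\le1+(r-1)\,\mathbb E\frac1{V_p}\le r+(r-1)\log\frac1p.$$
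Hence $f_r^{GW}(b)\le p\le e^{-(b-r)/(r-1)}$. This proves Theorem 1. ∎

### Relation to earlier arguments

The weights $\frac{r-1}{k(k-1)}$ come from [2], where an integrated form of the identity in (6) is proved by induction on $r$. Shapira [5] truncated and renormalised these weights to construct continuous phase transitions. When $(r-1)/p$ is an integer, our $\xi$ has his distribution.

The lower bound in [2] also uses a beta integral. In our notation, it rests on
$$\int_0^1\frac{\mathbb P(U_k\le y)-y^r}{y^2(1-y)}\,dy=\frac{k-r}{r-1}+\sum_{i=1}^{k-r}\frac1i,$$
and the harmonic sum is what costs the factor $b$. Identity (5) has no such term.

### A sharper form

For $\lambda\ge1$, let $\theta(\lambda)$ be the least solution in $(0,1]$ of $\theta=e^{-\lambda(1-\theta)}$. This is the extinction probability of a Poisson$(\lambda)$ branching process. The function $\theta$ is the inverse of the decreasing function $p\mapsto\mathbb E[1/V_p]$, where $V_1=1$. Omitting the estimate (4) from the proof therefore gives
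$$\theta\Big(\frac b{r-1}\Big)\le f_r^{GW}(b)\le\theta\Big(\frac{b-1}{r-1}\Big)\qquad(b\ge r).$$
In particular, $f_r^{GW}(\lambda r)\to\theta(\lambda)$ as $r\to\infty$, for every fixed $\lambda\ge1$.

## 4. General trees of bounded degree

The *branching number* $\operatorname{br}(T)$ is the supremum of those $\lambda\ge1$ for which there is a nonzero flow from the root to infinity carrying at most $\lambda^{-n}$ along each edge into level $n$.

**Theorem 3** ([2, Theorem 1.1]). *For every real $b\ge r$ and every $p\in(0,1)$, there is a tree $T$ of bounded degree with $\operatorname{br}(T)=b$ and $p_c(T)\le p$.*

As in [2], we insert sparse blocks of levels of large degree. A squaring estimate lets us specify the blocks explicitly, without using any result about regular trees.

*Proof.* Choose an integer $s\ge2$ with $r(1-p)^{s-2}\le1$. For $n\ge0$, put $c_n=\lceil b\rceil$ if $c_0\cdots c_{n-1}<b^n$, and $c_n=\lfloor b\rfloor$ otherwise. By induction, $c_0\cdots c_{n-1}/b^n\in[\frac12,2]$ for all $n$.

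Call level $n$ *special* if $j^3\le n<j^3+j$ for some integer $j\ge1$. Give each vertex at level $n$ exactly $rs$ children if the level is special, and $c_n$ children otherwise. The resulting tree $T$ has bounded degree.

The special levels have density zero, so the size $N_n$ of level $n$ satisfies $N_n^{1/n}\to b$. A flow with capacities $\lambda^{-n}$ has strength at most $\inf_{n\ge1}N_n\lambda^{-n}$, and splitting the flow equally at each vertex attains this bound. Hence $\operatorname{br}(T)=b$.

Let $q_n\le1-p$ be the probability that the oriented process never infects a given vertex at level $n$. If level $n$ is special, divide the children of this vertex into $r$ groups of size $s$. If the vertex stays healthy forever, so does some entire group. Therefore
$$q_n\le r\,q_{n+1}^{\,s}\le q_{n+1}^2.$$
Iterating through the $j$-th block gives $q_{j^3}\le(1-p)^{2^j}$. The probability that some vertex at level $j^3$ is never infected is thus at most
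$$N_{j^3}\,q_{j^3}\le e^{O(j^3)}(1-p)^{2^j}\longrightarrow0\qquad(j\to\infty).$$
Every vertex has at least $r$ children, so a fully infected level eventually infects all earlier levels. Hence every vertex is almost surely infected, and $p_c(T)\le p$. ∎
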